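\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Heis}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Uniform measures of dimension at most three in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study uniform measures in the Heisenberg groups $\Heis^n$ with the Kor\'anyi metric. For every $n$ we show that $1$-uniform and $2$-uniform measures are flat, and that a $3$-uniform measure with two-dimensional support is carried by a vertical plane. We also show that all $3$-uniform measures in $\Heis^n$ are flat if and only if $n\le3$. Together with the light cone examples, this decides whether non-flat $m$-uniform measures exist in $\Heis^n$ in all cases except $m=4$, $2\le n\le4$.
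\end{abstract}

\maketitle

\section{Introduction}

A Radon measure $\mu\neq0$ on a metric space is {\it $m$-uniform} if, for some $c>0$,
\[
\mu(B(p,r))=cr^m\qquad\text{for all }p\in\spt\mu\text{ and }r>0.
\]
Such measures arise as blow-ups of measures with a density. Preiss \cite{Pre} showed that in Euclidean space they are flat when $m\le2$. This fails for $m=3$: Kowalski and Preiss \cite{KoP} found that the light cone $\mathcal C=\{x_1^2=x_2^2+x_3^2+x_4^2\}$ carries a $3$-uniform measure, and Nimer \cite{Nim} gave further examples.

We consider the Heisenberg group $\Heis^n=\C^n\times\R$ with the product
\[
(z,t)*(z',t')=(z+z',t+t'-2\omega(z,z')),\qquad \omega(z,z')=\sum_j(x_jy_j'-y_jx_j'),
\]
where $z=x+iy$. The dilations are $\delta_r(z,t)=(rz,r^2t)$. The Kor\'anyi metric is the left invariant metric $d$ with $d(0,(z,t))^4=|z|^4+t^2$. A homogeneous subgroup is either {\it horizontal}, of the form $V\times\{0\}$ with $V$ isotropic, or {\it vertical}, of the form $V\times\R$. The Hausdorff dimensions are $\dim V$ and $\dim V+2$ respectively. A measure is {\it flat} if it is a left translate of a Haar measure on such a subgroup.

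Chousionis and Tyson \cite{CT} proved that $m$-uniform measures in $\Heis^n$ exist only for integer $m$. The cases $m=0$ and $m=2n+2$ are trivial. The following question was posed for $n=1$ by Chousionis, Magnani and Tyson \cite{CMT}.

\begin{question}\label{Q}
For which $m$ and $n$ is every $m$-uniform measure in $\Heis^n$ flat?
\end{question}

It is shown in \cite{CMT} that $1$-uniform and $2$-uniform measures in $\Heis^1$ are flat, as are $3$-uniform measures on vertically ruled surfaces. Merlo \cite{Mer} completed the case $n=1$. He also proved that measures with $(2n+1)$-density in $\Heis^n$ have flat tangents. His method places the support in a quadric, which essentially determines it in codimension one but not in higher codimension. For $m=1$, Bate \cite{Bat} has classified uniform metric measure spaces in general.

We extend the three theorems of \cite{CMT} to every $\Heis^n$. The first extension is close to Bate's work. We record it because our method gives it at no extra cost.

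\begin{theorem}\label{thmA}
Every $1$-uniform measure in $\Heis^n$ is flat.
\end{theorem}

\begin{theorem}\label{thmB}
Every $2$-uniform measure in $\Heis^n$ is flat. Its support is therefore a vertical line or a left translate of a horizontal $2$-plane.
\end{theorem}

\begin{theorem}\label{thmC}
A $3$-uniform measure $\mu$ in $\Heis^n$ is flat in each of the following cases:
\begin{itemize}
\item[(1)] the tangent measure of $\mu$ at infinity is flat;
\item[(2)] $n\le3$;
\item[(3)] $\spt\mu$ has topological dimension at most two.
\end{itemize}
\end{theorem}

The tangent measure at infinity is unique for all $m$ and $n$, by Proposition \ref{blowdown}. For $m=2n+1$ this was proved in \cite{Mer}.

Non-flat examples come from the light cone, as in \cite[Proposition 4.1]{CT}. If $3\le m\le n-1$, then $\mathcal C\times\R^{m-3}$ embeds isometrically in a horizontal subgroup. If $5\le m\le2n+1$, let $\nu$ be the Euclidean uniform measure on a copy of $\mathcal C\times\R^{m-5}$ in $\C^n$. Then $\nu\times\mathcal L^1$ is $m$-uniform, because it gives $B((z,t),r)$ the mass $2\int(r^4-|z-z'|^4)_+^{1/2}d\nu(z')$. In particular our results are sharp.

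\begin{corollary}
Let $m\le3$. There is a non-flat $m$-uniform measure in $\Heis^n$ if and only if $m=3$ and $n\ge4$.
\end{corollary}

Question \ref{Q} is thus answered except for $m=4$ and $n\in\{2,3,4\}$, which we leave open. We also do not classify the non-flat $3$-uniform measures when $n\ge4$.

We now outline the proofs. As in \cite{Pre}, we first treat cones and then show that a measure which is flat at infinity is flat. Horizontal cones are handled by an expansion of the measure of small balls, as in \cite{KoP,CMT}. In the nonhorizontal case we complexify the support. For curves, uniformity yields an exact functional equation. We solve it using the Hermitian form of signature $(1,n+1)$ that underlies the Kor\'anyi metric (see \cite{Gol}). For conical surfaces, the derivative of the measure of a ball is an abelian integral. Its monodromy produces a holomorphic $1$-form on a fourfold cover of the surface, and this turns out to be possible only for a plane. The idea of studying a volume function through its monodromy comes from Newton's theorem on ovals; see \cite{Vas}. Finally, flatness at infinity is treated separately for horizontal planes, vertical lines and vertical planes.

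\section{Background}

\subsection{The Kor\'anyi metric and its complexification}

For two points $p=(z,t)$ and $p'=(z',t')$, a prime on a coordinate function means evaluation at $p'$, and $\Delta f=f'-f$. We write $\langle\cdot,\cdot\rangle$ for the real inner product, and $z\cdot z'=\sum z_jz_j'$. Put $\tau=t'-t+2\omega(z,z')$ and $A=|z|^2-it$. Then
\[
D:=d(p,p')^4=|\rho|^2,\qquad \rho(p,p'):=|z-z'|^2+i\tau=A+\bar A'-2z\cdot\bar z'.
\]
The contact form is $\vartheta=dt+2\omega(z,dz)$. In degrees of polynomials, $t$ has weight two.

We also let $x_j,y_j,t$ take complex values. Then $\tilde z,\tilde A,\tilde\rho$ denote the polynomials that extend $\bar z,\bar A,\bar\rho$, and $\bar q$ is the complex conjugate of $q\in\C^{2n+1}$. Thus $D=\rho\tilde\rho$, $\tilde\rho(p,p')=\rho(p',p)$ and $A+\tilde A=2z\cdot\tilde z$. Let $\|\cdot\|$ be the Hermitian norm on $\C^n$. The function $N(q):=\rho(q,\bar q)$ satisfies
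\begin{equation}\label{N}
N(q)=2\operatorname{Re}A-2\|z\|^2,\qquad N(q)+N(\bar q)=-2\|\tilde z-\bar z\|^2 .
\end{equation}
Consequently $q$ is real if $N(q)=N(\bar q)=0$.

\subsection{Supports and regular points}

Fix $m\ge1$. Let $\cU$ be the set of $m$-uniform measures with $c=1$ and $0\in\spt\mu$. It is compact and metrizable under weak convergence, and supports converge locally in the Hausdorff sense. We fix a metric on $\cU$. We denote by $\cF_h$ and $\cF_v$ the compact sets of horizontal and vertical flat elements, and by $\mu_V$ the element carried by a subgroup $V$. We always write $\Sigma=\spt\mu$. For $p\in\Sigma$ put $\mu_{p,r}(E)=r^{-m}\mu(p*\delta_rE)$, so that $\mu_{p,r}\in\cU$. We call $\mu$ {\it conical} if $\mu_{0,r}=\mu$ for all $r$.

Following \cite{KiP} and \cite[Proposition 3.1]{CT}, let
\[
G_R^\mu(p)=R^{-m}\int e^{-D(p,p')/R^4}\,d\mu(p')-\Gamma(1+m/4).
\]
These functions are entire and depend continuously on $\mu\in\cU$, locally uniformly on $\C^{2n+1}$. Their common real zero set is $\Sigma$, which is therefore a real analytic set. Near each point of a relatively open dense subset, $\Sigma$ is an analytic submanifold $M$ on which $\vartheta$ vanishes either identically or nowhere. We call such points {\it regular}, and {\it horizontal} or {\it transversal} accordingly.

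The next lemma rests on Christensen's Fubini argument \cite{Chr}.

\begin{lemma}\label{basic}
Let $\mu,\nu$ be $m$-uniform with $c=1$.
\begin{itemize}
\item[(a)] If $\spt\nu\subset\spt\mu$, then $\nu=\mu$. In particular, $\mu$ is flat if $\Sigma$ contains an open piece of the support of a flat $m$-uniform measure.
\item[(b)] Near a horizontal regular point $p$, we have $\dim M=m$, and $\mu$ is a constant multiple of the volume of the metric $|dz|^2$. Near a transversal regular point $p$, we have $\dim M=m-1\geq1$, and $\mu$ is a constant multiple of $|\vartheta\wedge\mathrm{vol}|$, where $\mathrm{vol}$ is the volume form of $|dz|^2$ on $TM\cap\ker\vartheta$. As $r\to0$, $\mu_{p,r}$ tends to an element of $\cF_h$ or $\cF_v$ respectively.
\end{itemize}
\end{lemma}

\begin{proof}
For $\varphi\in C_c$, Fubini's theorem and dominated convergence give
\[
\int\varphi\,d\nu=\int r^{-m}\int_{B(q,r)}\varphi\,d\nu\,d\mu(q)\longrightarrow\int_{\spt\nu}\varphi\,d\mu\qquad(r\to0).
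\]
Thus $\nu\le\mu$, and comparison of large balls gives $\nu=\mu$. The rest of (a) follows because the $G_R^\mu$ are entire.

In (b), let $\sigma$ be the measure described. The manifolds $\delta_{1/r}(p^{-1}*M)$ converge smoothly to a homogeneous subgroup, locally uniformly in $p$. Hence $\sigma(B(p,r))/r^{m'}$ tends locally uniformly to a positive constant, where $m'$ is $\dim M$ or $\dim M+1$. The same use of Fubini's theorem gives $m'=m$ and shows that $\mu$ is proportional to $\sigma$.
\end{proof}

\subsection{The tangent measure at infinity}

Let $I_k=I_k(\mu)$ be the space of real polynomials of degree at most $k$ that vanish on $\Sigma$. Let $T_k$ denote the Taylor polynomial of degree $k$ at $0$.

\begin{proposition}\label{blowdown}
Let $\mu\in\cU$. As $R\to\infty$,
\begin{equation}\label{taylor}
\dist(T_kG_R^\mu,I_k)=O(R^{-k-1}),
\end{equation}
and $\mu_{0,R}$ converges to a conical measure $\mu_\infty$ whose support is a real algebraic set. The degree $k$ part of $G_1^{\mu_\infty}$ is the degree $k$ part of an element of $I_k$.
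\end{proposition}

\begin{proof}
The functions $G_R^\mu\circ\delta_R=G_1^{\mu_{0,R}}$ are locally uniformly bounded on $\C^{2n+1}$. Hence $T_kG_R^\mu(p)=O(R^{-k-1})$ for each fixed $p\in\Sigma$. Since $I_k$ is defined by vanishing at finitely many points of $\Sigma$, this gives \eqref{taylor}.

Let $K$ be the common real zero set of the degree $k$ parts of the elements of $I_k$, for all $k\ge0$. Let $\nu$ be a subsequential limit of $\mu_{0,R}$. Clearly $\spt\nu\subset K$. Apply \eqref{taylor} to $G^\mu_{sR}$, take the degree $k$ part and multiply by $R^k$. In the limit, the degree $k$ part of $G_s^\nu$ is the degree $k$ part of an element of $I_k$. So every $G_s^\nu$ vanishes on $K$, and $\spt\nu=K$. Since $K$ is dilation invariant, Lemma \ref{basic}(a) shows that $\nu$ is unique and conical.
\end{proof}

\section{$1$-uniform measures and horizontal submanifolds}

From now on $m\le3$. The two propositions of this section are used for all three theorems.

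\begin{proposition}\label{hcone}
Let $\mu\in\cU$ be conical, with only horizontal regular points. Then $\mu\in\cF_h$ if $m\le2$, if $n\le3$, or if $\mu$ is sufficiently close to $\cF_h$.
\end{proposition}

A conical measure with a transversal regular point is flat by Propositions \ref{curve} and \ref{vcone}, whose proofs do not use this section. We may therefore fix $0<\eps_0<\dist(\cF_h,\cF_v)$ so that every conical $\mu$ with $\dist(\mu,\cF_h)\le\eps_0$ belongs to $\cF_h$.

\begin{proposition}\label{hinf}
If $\mu_\infty\in\cF_h$, then $\mu\in\cF_h$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA}]
For $m=1$ all regular points are horizontal. Apply Proposition \ref{hcone} to $\mu_\infty$, and then Proposition \ref{hinf}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hcone}]
The dilation field is tangent to $\Sigma$, and $\vartheta$ takes the value $2t$ on it. So $\Sigma\subset\{t=0\}$. Let $M\subset\C^n\setminus\{0\}$ be a regular piece, with second fundamental form $\II$ and $H=\tr\II$. Since $M$ is isotropic, the tensor $S(a,b,c)=\omega(a,\II(b,c))$ is symmetric. In normal coordinates $\xi$ about a point of $M$,
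\[
|\Delta z|^2=|\xi|^2-\tfrac1{12}|\II(\xi,\xi)|^2+O(|\xi|^5),\qquad \tau=-\tfrac13S(\xi,\xi,\xi)+O(|\xi|^4),
\]
and the volume element is $1-\frac16\mathrm{Ric}(\xi,\xi)+O(|\xi|^3)$. The means of $|\II(\xi,\xi)|^2$ and $S(\xi,\xi,\xi)^2$ over the unit sphere are
\[
\frac{|H|^2+2|\II|^2}{m(m+2)}\qquad\text{and}\qquad\frac{9|\tr S|^2+6|S|^2}{m(m+2)(m+4)}.
\]
The scalar curvature is $|H|^2-|\II|^2$. Hence the volume of a ball of radius $r$, divided by the flat volume, equals
\[
1+\frac{r^2}{24(m+2)}\Big(6|\II|^2-3|H|^2-\frac{6|\tr S|^2+4|S|^2}{m+4}\Big)+O(r^3).
\]
The bracket must vanish.

Both $\II$ and $S$ vanish in the radial direction. If $m\le2$, this gives $|H|=|\II|\ge|S|=|\tr S|$, so the bracket is at least $|\II|^2$. If $m=3$ and $n\le3$, then $M$ is Lagrangian, so $|\II|=|S|$ and $|H|=|\tr S|$. The equation becomes $38|S|^2=27|\tr S|^2$, whereas a symmetric cubic tensor on a plane satisfies $|\tr S|^2\le\frac43|S|^2$. In both cases $\II=0$, and $\mu$ is flat by Lemma \ref{basic}(a).

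For the last case, homogeneity of $\mu$ shows that the degree two part of $G_1^\mu$ is
\begin{equation}\label{G2}
\int\big(2m\langle z,z'\rangle^2-2|z|^2|z'|^2-4\omega(z,z')^2\big)e^{-|z'|^4}d\mu(p').
\end{equation}
It vanishes on the cone $\Sigma$. Let $Q$ be the quadratic form $\int\langle z,z'\rangle^2e^{-|z'|^4}d\mu$, normalized to have trace one. Then $Q(z)\ge|z|^2/m$ on $\Sigma$. Let $\lambda_1\ge\lambda_2\ge\dots$ be its eigenvalues, with unit eigenvectors $e_j$. If $\mu$ is close to $\mu_V\in\cF_h$, then $e_m$ is close to $V$. So $\Sigma$ contains a unit vector $z$ with $\eta:=1-\langle z,e_m\rangle^2<1/m$. Now
\[
1/m\le Q(z)\le\lambda_m+\eta(\lambda_1-\lambda_m)\le\lambda_m+\eta(1-m\lambda_m),
\]
which forces $\lambda_m\ge1/m$. Thus $\Sigma$ lies in an $m$-plane, and $\mu$ is flat.
\end{proof}

We deduce Proposition \ref{hinf} from a version with a uniform hypothesis.

\begin{lemma}\label{hunif}
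If $\mu\in\cU$ and $\dist(\mu_{p,r},\cF_h)\le\eps_0$ for all $p\in\Sigma$ and $r\ge2$, then $\mu\in\cF_h$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{hinf}]
For $p\in\Sigma$ let $r(p)=\sup\{r:\dist(\mu_{p,r},\cF_h)\ge\eps_0\}$, with $\sup\emptyset=0$. Since $\mu_\infty\in\cF_h$, for every $K$ we have
\begin{equation}\label{sublin}
r(p)\le C_K+d(0,p)/K.
\end{equation}
If $r\equiv0$, the lemma applies. Otherwise, for each $K$ there is $p_K$ with $r(p_K)>0$ and $r\le2r(p_K)$ on $\Sigma\cap B(p_K,Kr(p_K))$. Indeed, if there were none, we would find points $q_j$ with $r(q_{j+1})>2r(q_j)>0$ and $d(q_j,q_{j+1})\le Kr(q_j)$, contrary to \eqref{sublin}. A limit of the measures $\mu_{p_K,r(p_K)}$ satisfies the hypothesis of the lemma and has distance at least $\eps_0$ from $\cF_h$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hunif}]
By the choice of $\eps_0$, $\mu_\infty=\mu_V\in\cF_h$. After a unitary rotation, $V=\R^m\subset\C^m$. Write $z=(x+iy,v)$ with $x,y\in\R^m$ and $v\in\C^{n-m}$. Put $u=(iy,v)$ and $T=t+2\langle x,y\rangle$. Then
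\begin{equation}\label{tau}
\tau=\Delta T-2\langle y+y',\Delta x\rangle+2\omega(v,v').
\end{equation}

{\it Step 1: coarse geometry.} For $\mu_V$, the form \eqref{G2} is a negative definite form in $u$ alone. By Proposition \ref{blowdown}, it agrees on $\Sigma$ with an affine function of $z$. The $x$-part of this function is bounded on one side on $\Sigma$, so it is zero. Therefore $u$ is bounded on $\Sigma$.

Any limit of measures $\mu_{p_j,r_j}$ with $r_j\to\infty$ is thus supported in $V\times\R$. Its regular points are horizontal by hypothesis, so it equals $\mu_V$ by Lemma \ref{basic}. Hence $\mu_{p,r}\to\mu_V$ as $r\to\infty$, uniformly in $p$. It follows that, for some $L$, the set $x(\Sigma)$ is $L$-dense in $V$ and $d\le L+2|\Delta x|$ on $\Sigma\times\Sigma$. Joining two points by a chain with bounded steps and using \eqref{tau}, we get $|\Delta T|+|\tau|\le C(1+|\Delta x|)$. Therefore
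\[
0\le W:=d^2-|\Delta x|^2\le C\qquad\text{on }\Sigma\times\Sigma.
\]

{\it Step 2: linearization.} In Steps 2 and 3 we normalize $\mu$ so that $\mu_\infty$ is Lebesgue measure. Let $K_s(x)=(\pi s)^{-m/2}e^{-|x|^2/s}$ and $h_s=K_s*(x_\#\mu)-1$. Uniformity gives $\int K_s(\Delta x)e^{-W/s}d\mu(p')=1$ for $p\in\Sigma$. So for $s\ge1$,
\begin{equation}\label{hs}
s\,h_s(x(p))=\int K_s(\Delta x)\,W\,d\mu(p')+O(1/s).
\end{equation}
Thus $|h_s|\le C/s$ on an $L$-dense set. Since $|\nabla^2h_s|\le C/s$, the same bound holds everywhere. By the semigroup property, along a sequence $R\to\infty$ the functions $R^2h_{R^2s}(Rx)$ converge locally uniformly to continuous functions $q_s$, $s>0$. They satisfy $|q_s|\le C/s$ and $K_{s'}*q_s=q_{s+s'}$.

We may assume that the images of $R^{-m}\mu$ under $p\mapsto(x/R,u,T/R)$ converge to a measure $\Lambda=dx\otimes\Lambda_x$, where the $\Lambda_x$ are probability measures. For points $\xi=(x,u,T)$ and $\xi'$, put
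\[
\hat\tau=\Delta T-2\langle y+y',\Delta x\rangle,\qquad\cW(\xi,\xi')=|\Delta u|^2+\frac{\hat\tau^2}{2|\Delta x|^2}.
\]
Passing to the limit in \eqref{hs} gives
\begin{equation}\label{qs}
s\,q_s(x)=\int K_s(\Delta x)\,\cW(\xi,\xi')\,d\Lambda(\xi').
\end{equation}
This holds for $\xi\in\spt\Lambda$, and also for $\xi=(0,u(p),0)$ with $p\in\Sigma$.

{\it Step 3: a parallelogram inequality.} Let $\xi_-,\xi_0,\xi_+$ lie over $x-h,x,x+h$. Put $b=u_++u_--2u_0$, $\tau_1=\hat\tau(\xi_-,\xi_0)$ and $\tau_2=\hat\tau(\xi_0,\xi_+)$. Then $|\hat\tau(\xi_-,\xi_+)-\tau_1-\tau_2|\le2|h||b|$, so $\hat\tau(\xi_-,\xi_+)^2\le6(\tau_1^2+\tau_2^2+|h|^2|b|^2)$. Hence
\begin{equation}\label{par}
2\cW(\xi_-,\xi_0)+2\cW(\xi_0,\xi_+)-\cW(\xi_-,\xi_+)\ge\frac14\Big(|b|^2+\frac{\tau_1^2+\tau_2^2}{|h|^2}\Big).
\end{equation}
Let $e(x,x')=\iint\cW\,d\Lambda_x\,d\Lambda_{x'}$, and let $f(x,h)\ge0$ be the corresponding mean of the left side of \eqref{par}. By \eqref{qs},
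\begin{multline*}
\iint K_s(x)K_1(h)f\,dx\,dh=4q_{s+1}(0)-4q_{s+4}(0)\\
+\iint\Big(\frac{K_s(x-h)+K_s(x+h)}2-K_s(x)\Big)K_1(h)\,e(x-h,x+h)\,dx\,dh .
\end{multline*}
The first difference is $O(s^{-2})$. For large $s$, the factor multiplying $e$ is at most $Cs^{-1}K_{2s}(x-h)K_2(h)$. So the last integral is at most $Cs^{-1}q_{2s+8}(0)=O(s^{-2})$. Multiply by $s^{m/2}$ and let $s\to\infty$. Since $m<4$, we get $f=0$ almost everywhere.

By \eqref{par}, $\hat\tau=0$ almost everywhere, and $u$ is $\Lambda$-almost everywhere a bounded affine function of $x$. So $u$ is almost everywhere constant, and $q_s\equiv0$. Now apply \eqref{qs} at the points $(0,u(p),0)$. It shows that $u=0$ on all of $\Sigma$, and that $T=0$ $\Lambda$-almost everywhere.

{\it Step 4.} We now have $\Sigma\subset V\times\R$, and we restrict all polynomials to this space. The degree four part of $R^4T_4G_R^\mu$ tends to a nonzero multiple of $t^2$. The coefficient of $tx_j$ is
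\[
8R^{-m}\int\frac{t'}R\,\frac{|x'|^2x'_j}{R^3}\,e^{-D(0,p')/R^4}d\mu(p'),
\]
which tends to zero along our sequence. By \eqref{taylor}, some polynomial $t^2+\kappa t+P(x)$ with $\deg P\le3$ vanishes on $\Sigma$. Since $t/R\to0$ in measure, $P$ is affine. It is bounded above on $x(\Sigma)$, so it is constant. Hence $t$ takes at most two values on $\Sigma$, and $\mu$ is flat by Lemma \ref{basic}.
\end{proof}

\section{$2$-uniform measures and nonhorizontal curves}

In this section $m=2$, so that $\cF_v$ has a single element.

\begin{proposition}\label{curve}
A $2$-uniform measure with a transversal regular point is flat.
\end{proposition}

\begin{proposition}\label{lineinf}
If $\mu_\infty\in\cF_v$, then $\mu$ is flat.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{hcone} and \ref{curve}, $\mu_\infty$ is flat. Now apply Proposition \ref{hinf} or Proposition \ref{lineinf}.
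\end{proof}

\begin{proof}[Proof of Proposition \ref{curve}]
Near the given point, $\Sigma$ is an analytic curve $\gamma(s)$ with $\vartheta(\dot\gamma)=1$, and $\mu$ is proportional to $ds$. It suffices to show that $z\circ\gamma$ is constant.

{\it Step 1: a functional equation.} We can write $D(\gamma(s),\gamma(s'))=e(s,s')^2$, where $e$ is analytic and antisymmetric and $e=s'-s+O((s'-s)^2)$. Solve $e(s,s')=R$ by
\[
s'=\phi(s,R)=s+R+\psi(s,R).
\]
Uniformity says that $\phi(s,R)-\phi(s,-R)=2R$, so $\psi$ is even in $R$. Antisymmetry says that $\phi(\phi(s,R),-R)=s$. Therefore
\[
\psi(s,R)+\psi(\phi(s,R),R)=0.
\]
If $R^j\psi_j(s)$ were the lowest nonzero term of $\psi$, this would give $2\psi_j=0$. So $\psi=0$, that is,
\begin{equation}\label{snow}
(\rho\tilde\rho)(\gamma(s),\gamma(s'))=(s-s')^2 .
\end{equation}

{\it Step 2: the curve is algebraic.} The kernel $\rho$ is the Hermitian form $A\bar b'+b\bar A'-2z\cdot\bar z'$ on $\C^{n+2}$, evaluated at vectors with $b=1$. This form has signature $(1,n+1)$. The span of the vectors $(A,z,1)$ along $\gamma$ contains two non-orthogonal null vectors. It therefore contains a positive vector, and so it is nondegenerate. Hence the functions $\rho_a=\rho(\gamma(a),\gamma(\cdot))$ span the same space $E$ as $1,\bar A,\bar z_1,\dots,\bar z_n$.

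Let $K$ be the field generated over $\C$ by $s$ and the coordinates of $\gamma$. Let $v$ be a valuation of $K$, trivial on $\C$, with $v(s)\ge0$. For $a$ outside a discrete set,
\[
v(\rho_a)=\min_Ev,\qquad v(\bar\rho_a)=\min_{\bar E}v,\qquad v(s-a)=0.
\]
Both minima are at most zero, because $1\in E$. By \eqref{snow} they are both zero. So the coordinates of $\gamma$ lie in every valuation ring of $K$ containing $\C[s]$. That is, they are integral over $\C[s]$.

Let $X$ be the normalization of the $s$-line in $K$. Then $s:X\to\C$ is a finite branched cover, and $\gamma$ extends holomorphically to $X$. Complex conjugation acts on $X$, and \eqref{snow} holds on $X\times X$.

{\it Step 3: the cover is trivial.} Regard $N$ as a function on $X$. By \eqref{snow},
\[
N(q)N(\bar q)=-4(\operatorname{Im}s(q))^2.
\]
Suppose that $s(q)$ is real. Then one factor vanishes, say $N(q)=0$. If $N(\bar q)\ne0$, then $N(\bar q)<0$ by \eqref{N}, so $N\ge0$ near $q$. But $N$ is superharmonic by \eqref{N}. It would therefore vanish near $q$, and so would $\operatorname{Im}s$, which is absurd. Hence both factors vanish, and $\gamma(q)$ is real.

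By \eqref{snow}, all points of a real fiber of $s$ are now mapped to the same point of $\Heis^n$. Since $s$ and $\gamma$ generate $K$, the cover has degree one. So $\gamma$ is polynomial in $s$. Finally $|z(s)-z(s')|^2\le|s-s'|$ on $\R$ by \eqref{snow}, and $z$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lineinf}]
Let $\cN$ be the compact set of all $\mu\in\cU$ with $\dist(\mu,\cF_v)=\eps_0$ and $\dist(\mu_{0,r},\cF_v)\le\eps_0$ for $r\ge1$. Its elements are not flat. They satisfy $\mu_\infty\in\cF_v$, because all conical $2$-uniform measures are flat.

Conversely, let $\mu$ be non-flat with $\mu_\infty\in\cF_v$. Every regular point $p$ is horizontal, by Proposition \ref{curve}. So $\mu_{p,r}$ moves from $\cF_h$ to $\cF_v$ as $r$ increases, and $\mu_{p,r(p)}\in\cN$ for some $r(p)$. It therefore suffices to show that $\cN$ is empty.

Suppose not, and choose $\mu\in\cN$ with $\dim I_{10}(\mu)$ maximal. The group generated by left translations and dilations acts semialgebraically on the Grassmannian of the space of polynomials of degree at most $10$. We claim that we may assume that the stabilizer of $I_{10}(\mu)$ has positive dimension. Suppose it is finite. Take regular points $p_j\to\infty$ such that $\mu_{p_j,r(p_j)}\to\nu\in\cN$. By maximality, $I_{10}(\mu_{p_j,r(p_j)})\to I_{10}(\nu)$. The orbit of $I_{10}(\mu)$ is locally closed, and the orbit map is proper onto it. So $I_{10}(\nu)$ lies in the frontier of the orbit, which has smaller dimension. Replacing $\mu$ by $\nu$ proves the claim.

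The real zero set $Z\supset\Sigma$ of $I_{10}$ is then invariant under a one-parameter group. This group consists either of left translations or of dilations about a point. The degree four part of $G_1^{\mu_\infty}$ is a nonzero multiple of $|z|^4$. By Proposition \ref{blowdown}, $|z|=o(d(0,p))$ as $p\to\infty$ in $Z$. Since $\Sigma$ does not lie in a vertical line, the group must consist of vertical translations.

As $0\in\Sigma$, every $P\in I_{10}$ now satisfies $\partial_t^2P(0)=0$. By \eqref{taylor}, $\partial_t^2G_R^\mu(0)=O(R^{-11})$. On the other hand, $2$-uniformity gives $\int(2D-R^4)e^{-D/R^4}d\mu=0$, where $D=D(0,p')$. Hence
\[
\partial_t^2G_R^\mu(0)=R^{-10}\int(4t'^2-2R^4)e^{-D/R^4}d\mu=-4R^{-10}\int|z'|^4e^{-D/R^4}d\mu .
\]
Letting $R\to\infty$ shows that $z=0$ on $\Sigma$. So $\mu$ is flat, a contradiction.
\end{proof}

\section{$3$-uniform measures and noncharacteristic surfaces}

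From now on $m=3$. Theorem \ref{thmC} rests on two propositions. The second is proved in Section \ref{sec:plane}.

\begin{proposition}\label{vcone}
A conical $3$-uniform measure with a transversal regular point is flat.
\end{proposition}

\begin{proposition}\label{planeinf}
If $\mu_\infty\in\cF_v$, then $\mu$ is flat.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmC}]
Case (1) is Propositions \ref{hinf} and \ref{planeinf}. Case (2) follows from it by Propositions \ref{hcone} and \ref{vcone}.

In case (3), all regular points of $\mu$ are transversal. If $\mu_\infty$ has a transversal regular point, we are in case (1). Otherwise there are regular points $p_j$ and radii $R_j$ such that $\mu_{p_j,R_j}$ converges to an element of $\cF_h$. Let $r_j$ be the largest radius below $R_j$ with $\dist(\mu_{p_j,r_j},\cF_h)=\eps_0$. It exists by Lemma \ref{basic}(b), and $R_j/r_j\to\infty$. A limit $\nu$ of the measures $\mu_{p_j,r_j}$ satisfies $\nu\notin\cF_h$ and $\dist(\nu_\infty,\cF_h)\le\eps_0$. Thus $\nu_\infty\in\cF_h$, contrary to Proposition \ref{hinf}.
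\end{proof}

The rest of this section proves Proposition \ref{vcone}. Let $M$ be a small connected piece of the cone $\Sigma$ around a transversal regular point. We must show that $M$ lies in a vertical plane.

We first check that $t\not\equiv0$ on $M$. Otherwise $M$ consists of points $(\lambda\xi(s),0)$ with $|\xi|=1$ and $2\omega(\xi,\dot\xi)=1$, and its measure is $\lambda^2d\lambda\,ds$. Seen from $(\xi(0),0)$,
\[
|\Delta z|^2=(\lambda-1)^2+\lambda|\xi(s)-\xi(0)|^2,\qquad\tau=\lambda(s+O(s^3)).
\]
Put $\lambda=1+ra$ and $\tau=r^2b$. The ball of radius $r$ becomes
\[
\{(a^2+r^2|\dot\xi(0)|^2b^2+O(r^3))^2+b^2\le1\},
\]
with measure $r^3(1+ra+O(r^4))\,da\,db$. Its mass is $c_0r^3-c_1|\dot\xi(0)|^2r^5+O(r^6)$ with $c_1>0$. This contradicts uniformity.

Since $\Sigma$ is algebraic, the Zariski closure $X\subset\C^{2n+1}$ of $M$ is an irreducible surface. It is invariant under complex dilations. Choose a real linear function $\lambda$ of $z$ such that $M\cap\{\lambda=1\}$ contains an arc. Let $\Gamma_0$ be the smooth projective model of the curve $X\cap\{\lambda=1\}$, and let $\gamma$ be its rational map to $X$. Then $X$ is parameterized birationally by $\delta_\lambda\gamma(\sigma)$, $\sigma\in\Gamma_0$. By Lemma \ref{basic}, on $M$ the measure $\mu$ is proportional to $|\Omega|$, where
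\[
\Omega^2=\sum_j\big((\vartheta\wedge dx_j)^2+(\vartheta\wedge dy_j)^2\big).
\]
By homogeneity, $\Omega=\lambda^2d\lambda\wedge\nu$, where $\nu$ is a rational $1$-form on a cover $\Gamma\to\Gamma_0$ of degree at most two.

Put $c=z\cdot\tilde z'$, $\tilde c=\tilde z\cdot z'$ and $\alpha=A/\tilde A$. For $p'=\gamma(\sigma')$, the kernels at $(p,\delta_\lambda p')$ are quadratics in $\lambda$:
\[
\rho=\tilde A'\lambda^2-2c\lambda+A,\qquad\tilde\rho=A'\lambda^2-2\tilde c\lambda+\tilde A .
\]
The member $\rho-\theta\tilde\rho$ of their pencil is a square exactly when
\begin{equation}\label{Phi}
\Phi(\theta):=(c-\theta\tilde c)^2-(A-\theta\tilde A)(\tilde A'-\theta A')=0.
\end{equation}
For $p'=p$ we have
\begin{equation}\label{diag}
\Phi(\theta)=-t^2(1+\theta)^2 .
\end{equation}
Below, a {\it generic} $p$ is a point of our real arc outside a finite set. For fixed $p$, we regard $\Phi$ as a polynomial over the field $\C(\Gamma)$.

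\begin{lemma}\label{simple}
For generic $p$, there is a point of $\Gamma$ at which the coefficients of $\Phi$ are regular, $\Phi(0)$ has a simple zero, and $\partial_\theta\Phi(0)\ne0$.
\end{lemma}

\begin{lemma}\label{fourth}
For generic $p$, $\Phi$ has a root $\theta$ such that $(\alpha-\theta)^2/\theta$ is a fourth power in $\C(\Gamma)(\theta)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{vcone}]
By Lemma \ref{simple}, one local root of $\Phi$ is holomorphic with a simple zero. For this root, $(\alpha-\theta)^2/\theta$ has a simple pole. So it is not conjugate to the root of Lemma \ref{fourth}, and $\Phi$ splits over $\C(\Gamma)$.

Thus the equations $\Phi(\theta)=0$ and $f^4=(\alpha-\theta)^2/\theta$ define a cover of $\Gamma$ which has a section for infinitely many $p$. In an algebraic family, the degrees of the irreducible components are generically constant. Hence there is a solution
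\begin{equation}\label{sol}
\theta,f\in\C(\Gamma_1\times\Gamma)
\end{equation}
for some finite cover $\Gamma_1\to\Gamma_0$. Let $\Gamma_2$ be a common cover of $\Gamma_1$ and $\Gamma$ on which $A$ and $\tilde A$ are fourth powers. We work on $\Gamma_2\times\Gamma_2$, with variables $(\sigma,\sigma')$.

Let $\cE$ be the smooth projective model of the curve $g^4=(1-\varphi)^2/\varphi$. It has genus one. Take the pole of $\varphi$ as origin. The automorphisms of $\cE$ fixing the origin are then the four maps $g\mapsto i^jg$, and they preserve $\varphi$.

Put $\varphi_0=\theta/\alpha$ and $\varphi_1=\theta\alpha'$. We know that $(1-\varphi_0)^2/\varphi_0$ is a fourth power. In particular $\varphi_0$ is a square, so $\varphi_0\varphi_1=\varphi_0^2\alpha\alpha'$ is a fourth power. By \eqref{Phi}, $(1-\varphi_0)(1-\varphi_1)$ is a square. Hence $(1-\varphi_1)^2/\varphi_1$ is a fourth power too. So $\varphi_0$ and $\varphi_1$ lift to rational maps $\Gamma_2\times\Gamma_2\to\cE$. Any such map is a morphism, and is a sum of maps from the two factors. Therefore
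\[
\varphi_j=\varphi\big(a_j(\sigma)+b_j(\sigma')\big)\quad(j=0,1),\qquad\varphi_1=\alpha\alpha'\varphi_0 .
\]

Suppose that $a_0$ and $b_0$ are both nonconstant. For generic $\sigma$, the poles of $\varphi_0(\sigma,\cdot)$ and $\varphi_1(\sigma,\cdot)$ agree outside a fixed finite set. So $a_1$ and $b_1$ are nonconstant, and $b_0^{-1}(-a_0(\sigma))=b_1^{-1}(-a_1(\sigma))$ for generic $\sigma$. It follows that $b_1=\psi(b_0)$ and $-a_1=\psi(-a_0)$ for an automorphism $\psi$ of the curve $\cE$. Hence $a_1+b_1$ is the image of $a_0+b_0$ under the linear part of $\psi$, which preserves $\varphi$. This gives $\alpha\alpha'\equiv1$, so $t|z|^2\equiv0$ on $M$, a contradiction.

So $\theta/\alpha$ depends on only one of the two variables. By \eqref{diag}, $\theta=-1$ on the diagonal. Thus either $\theta=-\alpha/\alpha'$ or $\theta=-1$.

In the first case, write $A=|A|e^{i\beta}$ at real points. Equation \eqref{Phi} becomes $\langle e^{-i\beta}z,e^{-i\beta'}z'\rangle^2=|z|^2|z'|^2$. So $z\in\R e^{i\beta}z_0$ on $M$ for a fixed vector $z_0$. Also $t=-|z|^2\tan\beta$. On $\{\lambda=1\}$, all coordinates are therefore rational functions of $\alpha=e^{2i\beta}$. Hence $\alpha$ has a simple zero on $\Gamma_0$, and a zero of order at most two on $\Gamma$. This contradicts \eqref{sol}, since $f^4=-\alpha(1+\alpha')^2/\alpha'$.

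Thus $\theta=-1$, and \eqref{Phi} reads $\langle z,z'\rangle^2=|z|^2|z'|^2$. So $M$ lies in a vertical plane, and $\mu$ is flat by Lemma \ref{basic}(a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{simple}]
Restrict the rational function $c^2/(A\tilde A')$ on $\Gamma_0\times\Gamma_0$ to the points $(\sigma,\bar\sigma)$. We obtain
\[
\psi=\|z\|^4/|A|^2=\sum_{j,k}|z_jz_k/A|^2,
\]
which is subharmonic away from its poles. We have $\psi<1$ at real points with $t\ne0$. If all the functions $z_jz_k/A$ were constant, then $t/|z|^2$ and $z/|z|$ would be locally constant on the surface $M$, which is impossible. So $\psi$ has a pole.

The boundary of the semialgebraic set $\{\psi<1\}$ therefore contains an arc. By Hopf's lemma, $d\psi\neq0$ along a subarc. Choose a point $\sigma$ there at which $\gamma$ is regular and $tA\ne0$. At $(\sigma,\bar\sigma)$, the function $\Phi(0)=c^2-A\tilde A'$ vanishes, and both of its partial derivatives are nonzero.

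Let $q$ be a complex dilate of $\gamma(\sigma)$ with $A(q)=1$. Then $\|z(q)\|=1$, so $N(q)=0$. At $(q,\bar q)$,
\[
\partial_\theta\Phi(0)=AA'+\tilde A\tilde A'-2c\tilde c=N(\bar q).
\]
If this were zero, $q$ would be real with $A(q)=1$, and hence $t(q)=0$. So $\partial_\theta\Phi(0)\ne0$ at $(\sigma,\bar\sigma)$.

The component of $\{\Phi(0)=0\}$ through $(\sigma,\bar\sigma)$ dominates both factors. All but finitely many of its points have the required properties and avoid the branch points of $\Gamma\to\Gamma_0$.
\end{proof}

The next proof uses two theorems of Deligne \cite[Th\'eor\`emes 4.2.6 and 4.1.1]{Del} on a smooth projective family over a smooth connected complex variety. The monodromy representation on the cohomology of a fiber is semisimple. Moreover, every invariant class is the restriction of a class on any smooth compactification of the total space.

\begin{proof}[Proof of Lemma \ref{fourth}]
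Fix a generic $p$, and regard $D=\rho\tilde\rho$ as a rational function of $(\sigma',\lambda)\in\Gamma\times\mathbb P^1$. By Lemma \ref{simple} and \eqref{diag}, for generic $\sigma'$ the roots $\theta_1,\theta_2$ of $\Phi$ are finite, nonzero and distinct. So $\rho-\theta_j\tilde\rho=\ell_j^2$, where $\ell_1,\ell_2$ are independent affine functions of $\lambda$. In particular $D$ is a quartic in $\lambda$ with distinct roots.

{\it Step 1: a period.} Let $C_E$ be the smooth projective model of $\{D=E\}$. Let $P_E\subset C_E$ be the set of poles of its map to $\C^{2n+1}$. Over the complement $B$ of a finite set in $\C\setminus\{0\}$, the pairs $(C_E,P_E)$ form a smooth, topologically locally trivial family. Since $\Omega^2$ is polynomial in the coordinates and their differentials, we may also assume that $\Omega/dD$ is holomorphic on $C_E\setminus P_E$.

For small $E>0$, the boundary of $M\cap B(p,E^{1/4})$ lifts to a cycle in $C_E\setminus P_E$. By uniformity, the integral of $\Omega/dD$ over this cycle is a nonzero constant times $E^{-1/4}$. Integration commutes with analytic continuation. So the monodromy character $\chi$ of $E^{-1/4}$, which has order four, is a composition factor of the $\pi_1(B)$-module $H_1(C_E\setminus P_E,\C)$.

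{\it Step 2: the punctures do not contribute.} The set $P_E$ lies over the finitely many points of $\Gamma$ at which $\gamma$ has a pole or $A\tilde A$ vanishes. We claim that at most three points of $P_E$ lie over each of them.

Let $s$ be a local coordinate at such a point. Choose a rational number $e$ so that $\delta_{s^e}\gamma(s)$ has a finite limit $q\ne0$. If all four roots of $D=E$ gave points tending to infinity, then $D(p,\delta_\lambda q)$ would be constant in $\lambda$. Since $A(p)\ne0$, both factors would be constant, so
\[
A(q)=\tilde A(q)=z(p)\cdot\tilde z(q)=\bar z(p)\cdot z(q)=0.
\]
The vector $z(q)$ lies in the complex span of $z(M)$, and $\tilde z(q)$ lies in the conjugate space. For generic $p$ these equations therefore force $q=0$. This proves the claim.

The kernel of $H_1(C_E\setminus P_E)\to H_1(C_E)$ is thus a quotient of a sum of permutation representations on at most three letters. It contains no character of order four. Hence $\chi$ is a composition factor of $H_1(C_E,\C)$.

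{\it Step 3: a holomorphic form.} Let $Y$ be a smooth projective model of the surface $\{\varpi^4=D\}$. It compactifies the pullback of the family $(C_E)$ under $E=\varpi^4$. By semisimplicity, the pulled back family has a nonzero invariant class in $H^1$ on which $\varpi\mapsto i\varpi$ acts by $\pm i$. This class comes from $H^1(Y,\C)$. By the Hodge decomposition, $Y$ has a holomorphic $1$-form $\eta\ne0$ with eigenvalue $i$ or $-i$.

The generic fiber of $Y\to\Gamma$ is the smooth plane quartic $\varpi^4=D(\lambda)$. The restriction of $\eta$ to it is nonzero, since otherwise $\eta$ would be pulled back from $\Gamma$ and would have eigenvalue $1$. The holomorphic forms on the quartic are spanned by $d\lambda/\varpi^3$, $\lambda\,d\lambda/\varpi^3$ and $d\lambda/\varpi^2$. So the restriction of $\eta$ lies in the span of the first two.

{\it Step 4.} Over a small disc in $\Gamma$, put
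\[
\phi_j=\frac{\rho}{\theta_j\tilde\rho},\qquad g_j=\frac{\ell_j}{\theta_j^{1/4}\varpi},\qquad\eta_j=\frac{d\phi_j}{g_j\phi_j}\qquad(j=1,2).
\]
Since $g_j^4=(1-\phi_j)^2/\phi_j$, the forms $\eta_j$ are closed. The Wronskian of $\rho$ and $\tilde\rho$ is a nonzero multiple of $\ell_1\ell_2$. So on a fiber, $\eta_1$ and $\eta_2$ are nonzero multiples of $\ell_2\,d\lambda/\varpi^3$ and $\ell_1\,d\lambda/\varpi^3$. Thus $\eta=k_1\eta_1+k_2\eta_2$ on each fiber. Closed forms have constant periods along the fibers, so $k_1$ and $k_2$ are constants. Say $k_1\ne0$.

Dividing by $\varpi\,\partial_\lambda\log(\rho/\tilde\rho)\,d\lambda$, we see that
\[
k_1\theta_1^{1/4}/\ell_1+k_2\theta_2^{1/4}/\ell_2
\]
is a rational function of $\lambda$ over $\C(\Gamma)$. A Galois automorphism over $\C(\Gamma)(\theta_1)$ multiplies each summand by a root of unity. Since $1/\ell_1$ and $1/\ell_2$ are independent, it fixes the first summand. Hence $\ell_1(0)/\theta_1^{1/4}\in\C(\Gamma)(\theta_1)$. Its fourth power is the constant $\tilde A^2$ times $(\alpha-\theta_1)^2/\theta_1$.
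\end{proof}

\section{Measures asymptotic to a vertical plane}\label{sec:plane}

In this section we prove Proposition \ref{planeinf}. We first show that the displacement of $\Sigma$ from the plane is asymptotic to a bounded algebraic function of one variable. We then show that this function has no complex singularities other than $0$ and $\infty$.

Write $z=(x+iy,v)$ with $x,y\in\R$, and put $u=(iy,v)$ and $T=t+2xy$, so that \eqref{tau} holds. We may assume that $\mu_\infty$ is carried by $W=\{u=0\}$. Write $w=(x,T)$. The map $\pi(p)=w$ is a projection onto $W$, with $d(p,\pi(p))=|u|$. For a function $\psi$ on $W$, let $\psi_R=R^{-3}\psi\circ\delta_{1/R}$.

We use the following standard fact. Let $f$ be a tempered distribution on $W$, and let $\beta,\beta'>0$. Suppose that
\begin{equation}\label{besov}
\|\psi_R*f\|_\infty\le C_\psi(R^{-\beta}+R^{-\beta'})\qquad(R>0)
\end{equation}
for one Schwartz function $\psi=\phi$ with nonzero integral. Then \eqref{besov} holds for all Schwartz functions, with $C_\psi$ a continuous seminorm. Indeed, a dyadic decomposition in frequency gives $\psi=\sum_{j\ge j_0}\phi_{2^{-j}}*g_j$, where $\|g_j\|_1$ decays faster than any power of $2^{-j}$.

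\begin{proof}[Proof of Proposition \ref{planeinf}]
The degree two part of $G_1^{\mu_\infty}$ is a negative multiple of $|u|^2$. Arguing as in Lemma \ref{hunif}, we find that $\Sigma\subset\{|u|=r_0\}$ after a left translation. Every limit of measures $\mu_{p_j,r_j}$ with $r_j\to\infty$ is supported in $W$, so it equals $\mu_W$. Hence $\pi(\Sigma)$ is $L$-dense in $W$ for some $L$. We normalize $\mu$ so that $\mu_\infty=dw$.

{\it Step 1: linearization.} Put $a=\pi_\#\mu-dw$ and $b=\partial_x\partial_T\,\pi_\#(y\mu)$. The measure $a$ gives each ball of radius $r$ in $W$ the mass $O(r^2+1)$. So it satisfies \eqref{besov} with $(\beta,\beta')=(1,3)$.

For a function $F$ on $[0,\infty)$, define functions of $\Delta w=(\Delta x,\Delta T)$ by
\begin{gather*}
D_0=\Delta x^4+\Delta T^2,\qquad K=F(D_0),\qquad H=\int_{\Delta x^2}^\infty F(\eta^2+\Delta T^2)\,d\eta,\\
Q=2\Delta x^2|u-u'|^2F'(D_0)+2\omega(u,u')\,\partial_TK+2(y+y')^2\Delta x^2\,\partial_T^2K .
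\end{gather*}
Note that $\partial_x\partial_TH=-2\Delta x\,\partial_TK$. For complex $u$, the forms $\langle\cdot,\cdot\rangle$, $|\cdot|^2$ and $\omega$ are extended bilinearly.

Let $F(D)=e^{-sD}$ with $s>0$. Let $\mu_R$ be the image of $R^{-3}\mu$ under $(w,u)\mapsto(\delta_{1/R}w,u)$. For the point $p$ with coordinates $(\delta_Rw,u)$, put
\[
g_R(w,u)=R^{-3}\int F(D(p,p')/R^4)\,d\mu(p')-\int_W K .
\]
This vanishes when $p\in\Sigma$. By \eqref{tau} and Taylor's formula,
\begin{multline}\label{gR}
g_R(w,u)=\big(K_R*a+R^2H_R*b+R^{-1}y\,(\partial_x\partial_TH)_R*a\big)(\delta_Rw)\\+R^{-2}\int Q\,d\mu_R(w',u')+O(R^{-3}).
\end{multline}
The error is uniform for real $w$ and real $u$ with $|u|=r_0$. It is locally uniform for complex $(w,u)$.

For $R\ge1$ it follows that $K_R*a+R^2H_R*b=O(R^{-2})$ on $\pi(\Sigma)$. The gradient of this function is $O(R^{-2})$, so the bound holds on all of $W$. For $R\le1$ the function is $O(R^{-4})$. Now $\int H/\int K$ is a positive multiple of $s^{-1/2}$. So for two values of $s$, the Fourier transforms of $(K,H)$ form a matrix which is invertible near the origin. Hence $a$ satisfies \eqref{besov} with exponents $(2,4)$, and $b$ with exponents $(4,6)$.

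Along a sequence $R\to\infty$, the distributions $R^2a\circ\delta_R$ and $R^4b\circ\delta_R$ therefore converge to tempered distributions $a_\infty$ and $b_\infty$. We may also assume that $\mu_R\to\Lambda=dw\otimes\Lambda_w$. By \eqref{gR}, $R^2g_R$ converges locally uniformly in the complex domain to
\[
\cG_F(w,u)=K*a_\infty(w)+H*b_\infty(w)+\int Q\,d\Lambda(w',u').
\]
Since $R^3b\circ\delta_R\to0$, we also have
\begin{equation}\label{ybar}
\partial_x\partial_T\int y\,d\Lambda_w=0 .
\end{equation}

{\it Step 2: an algebraic set.} From each polynomial in $(w,u)$ that vanishes on $\Sigma$, take the part of highest degree in $w$. Let $Z$ be the common complex zero set of these parts. It lies in $\{|u|^2=r_0^2\}$ and is invariant under complex dilations of $w$. It contains $\spt\Lambda$ and the points $(0,u(p))$, $p\in\Sigma$. We claim that
\begin{equation}\label{GZ}
\cG_F=0\quad\text{on }Z.
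\end{equation}

The function $R^2g_R(\delta_{1/R}w,u)$ vanishes on $\Sigma$. As in Proposition \ref{blowdown}, its Taylor polynomial of degree $k+2$ is $O(R^{-k-1})$ at each point of $\Sigma$. Since $R^2g_R$ converges, the terms of degree $j$ in $w$ are $O(R^{-j})$. We may therefore discard those with $j>k$. What remains is within $O(R^{-k-1})$ of a polynomial that vanishes on $\Sigma$ and has degree at most $k$ in $w$. Take the part of degree $k$ in $w$ and multiply by $R^k$. Since $\cG_F$ is quadratic in $u$, the limit is the whole part of $\cG_F$ of degree $k$ in $w$. This part thus vanishes on $Z$, which proves \eqref{GZ}.

{\it Step 3: the real points of $Z$.} For fixed $u,u'$ we have $\int Q\,dw'=-c_F|u-u'|^2$ with $c_F>0$. Let $F_r=r^{-3}F(\cdot/r^4)$. Then
\[
r^2\cG_{F_r}=\alpha_r(w)+\int Q_r\,d\Lambda,\qquad\alpha_r=r^2K_r*a_\infty+r^4H_r*b_\infty .
\]
By \eqref{GZ}, the functions $\alpha_r$ are uniformly bounded. By Lebesgue's differentiation theorem, for almost every $w$ and every real $u$ with $(w,u)\in Z$,
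\[
\alpha_r(w)\longrightarrow c_F\int|u-u'|^2\,d\Lambda_w(u')\qquad(r\to0).
\]
But $\alpha_r\to0$ as distributions. So for almost every $w$, the real fiber of $Z$ over $w$ is a single point, and $\Lambda_w$ is the Dirac mass at that point. By dilation invariance, this point is $U(\zeta)$, where $\zeta=T/x^2$ and $U$ is semialgebraic. In particular $U$ is an analytic algebraic function on some half-line $J=(\zeta_*,\infty)$ with $\zeta_*>0$. It satisfies $|U|=r_0$.

Suppose that $U\equiv u_0$ on $J$. Then $Z\supset\C^2\times\{u_0\}$, so $\Lambda_w$ is the Dirac mass at $u_0$ for almost every $w$. For $p\in\Sigma$ we get
\[
0=\cG_F(0,u_0)-\cG_F(0,u(p))=c_F|u(p)-u_0|^2 .
\]
So $\Sigma$ lies in a translate of $W$, and $\mu$ is flat. It remains to show that $U$ is constant on $J$.

{\it Step 4: an identity on small ovals.} By \eqref{ybar}, the $y$-component $Y$ of $U$ satisfies $(\zeta Y')'=0$ on $J$. Being bounded, it is constant.

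Let $O=\{x>0,\ T/x^2\in J\}$, let $w\in O$, and let $u$ be a complex vector with $(w,u)\in Z$. By uniqueness for the Laplace transform, $\cG_F(w,u)=0$ for every smooth $F$ with compact support. When the support is close to $0$, the last term of $Q$ integrates to zero, and we obtain
\begin{equation}\label{local}
K*a_\infty+H*b_\infty+4\int F'(D_0)\Big(\Delta x^2\big(r_0^2-\langle u,U(\zeta')\rangle\big)+\Delta T\,\omega(u,U(\zeta'))\Big)dw'=0 .
\end{equation}
Take $u=U(\zeta)$, replace $F$ by $F_r$ with $F\geq0$, and expand in $r$. The terms of order $r^0$ and $r^2$ determine $a_\infty$ and $b_\infty$ on $O$. They show that $x^2a_\infty$ and $x^4b_\infty$ are polynomials in $\zeta$, $U$ and the derivatives of $U$. By quadratures we can write
\[
a_\infty=-2\,\partial_TA_1(\zeta),\qquad b_\infty=-\partial_x\partial_T\big(A_2(\zeta)/x\big)\qquad\text{on }O.
\]
Indeed, $\partial_TA_1=A_1'/x^2$ and $-\partial_x\partial_T(A_2/x)=(3A_2'+2\zeta A_2'')/x^4$. The vector function $\Psi=(1,U,A_1,A_2)$ continues analytically along every path in $\C\setminus\{0\}$ along which $U$ does. At a singular point $\zeta_0\ne0$ of $U$, it has a Puiseux expansion, possibly with logarithms.

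Integrate by parts in \eqref{local} and use that $F'$ is arbitrary. For small $r$ we get
\begin{equation}\label{oval}
\oint_{D_0=r^4}\Big(\Delta x^2\big(r_0^2-\langle u,U\rangle\big)+\Delta T\Big(\omega(u,U)+A_1+\frac{\Delta x}{x'}A_2\Big)\Big)\frac{dw'}{dD_0}=0,
\end{equation}
where $U,A_1,A_2$ are evaluated at $\zeta'=T'/x'^2$.

Since $Z$ is algebraic, \eqref{oval} holds when $u$ is the value at $\zeta$ of {\it any} branch of $U$. It is affine in $u$, so it holds on the affine hull of these values. This hull is invariant under monodromy, so for generic $\zeta$ it is affinely spanned by the values of finitely many rational maps $e(\zeta)$. Thus \eqref{oval} holds with $u=e(\zeta)$ for each such $e$, and $U(\zeta)$ is an affine combination of the $e(\zeta)$.

{\it Step 5: singularities of $U$.} Suppose that some branch of $U$ is singular at $\zeta_0\in\C\setminus\{0\}$. Center the oval at $w=(1,\zeta)$, and write $\Delta w=(r\xi,r^2\eta)$ with $\xi^4+\eta^2=1$. Then $(\zeta'-\zeta)/r=-2\zeta\xi+O(r)$. So for complex $\zeta\ne0$ and small complex $r\neq0$, the function $\zeta'$ is two-to-one on a complex neighborhood of the oval. It has two simple critical points, with critical values $\zeta_\pm=\zeta\pm2\zeta r+O(r^2)$. We use $\zeta_\pm$ as parameters in place of $(\zeta,r)$. With $u=e(\zeta)$, equation \eqref{oval} takes the form
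\begin{equation}\label{abel}
\int_0^1\kappa(\sigma,\zeta_-,\zeta_+)\cdot\Psi\big(\zeta_-+\sigma(\zeta_+-\zeta_-)\big)\frac{d\sigma}{\sqrt{\sigma(1-\sigma)}}=0 .
\end{equation}
Here $\kappa$ is holomorphic away from the poles of $e$. The covector $\kappa(0,\zeta_-,\zeta_+)$ is a nonzero multiple of the coefficient of $\Psi$ in the integrand of \eqref{oval}, taken at the critical point over $\zeta_-$.

Continue \eqref{abel}, keeping $r$ small, until $\zeta_\pm$ lie in a small sector with vertex $\zeta_0$. For a large integer $l$,
\[
\Psi^{(l)}(\zeta')=(\zeta'-\zeta_0)^{-\beta}\log^j(\zeta'-\zeta_0)\,(\mathbf c+o(1)),\qquad\beta>1,\quad\mathbf c=(0,c,c_1,c_2)\ne0,
\]
and the lower derivatives are of smaller order. Differentiate \eqref{abel} $l$ times in $\zeta_-$. Then fix a generic $\zeta_+$ and put $\zeta_-=\zeta_0+\eps(\zeta_+-\zeta_0)$. As $\eps\downarrow0$, the result is
\[
\eps^{1/2-\beta}\log^j\eps\,\big(C\,\kappa(0,\zeta_0,\zeta_+)\cdot\mathbf c+o(1)\big),
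\]
where $C$ is a nonzero multiple of $\int_0^\infty(1+s)^{-\beta}s^{-1/2}ds$. Hence $\kappa(0,\zeta_0,\zeta_+)\cdot\mathbf c=0$.

At the critical point, the oval is tangent to the parabola $T'=\zeta_0x'^2$. By homogeneity we may rescale so that this point is $w'=(1,\zeta_0)$. Put $h=\Delta x$. Tangency means that $\Delta T=-h^3/\zeta_0$. So for $h$ in an open set,
\begin{equation}\label{transport}
\zeta_0\langle e(\zeta),c\rangle+h\big(\omega(e(\zeta),c)+c_1\big)+h^2c_2=0,\qquad\zeta=\frac{\zeta_0+h^3/\zeta_0}{(1-h)^2}.
\end{equation}

If $\zeta_0^2\ne-1$, then $h$ has degree three over $\C(\zeta)$. So all three coefficients in \eqref{transport} vanish, for every $e$. In particular $c_2=0$ and $\langle U,c\rangle=0$.

If $\zeta_0^2=-1$, then $h$ has degree two over $\C(\zeta)$, with $h^2=(\zeta/\zeta_0-1)-(\zeta/\zeta_0+1)h$. Now \eqref{transport} gives $\zeta_0\langle e,c\rangle=c_2(1-\zeta/\zeta_0)$ for every $e$, and hence also for $U$. Since $U$ is bounded on $J$, again $c_2=0$ and $\langle U,c\rangle=0$.

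The vector $c$ lies in the complex span of the real vectors $U(\zeta)$, $\zeta\in J$, and it is orthogonal to all of them. So $c=0$. Then \eqref{transport} gives $c_1=0$, which contradicts $\mathbf c\ne0$.

Thus the algebraic function $U$ is singular at most at $0$ and $\infty$. It is therefore a Laurent polynomial in a root of $\zeta$, with real vector coefficients. Since $|U|$ is constant, inspection of the highest and lowest terms shows that $U$ is constant. This completes the proof.
\end{proof}

\end{document}
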